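\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Blue}{\mathrm{Blue}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\val}{\operatorname{val}}

\title{Happy edges and flip distances of noncrossing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study flips of noncrossing trees in a convex polygon. We first disprove the happy edge conjecture, according to which two noncrossing trees are always joined by a shortest flip sequence that keeps their common edges. We give two trees in the $40$-gon that are joined by $21$ flips, while at least $22$ flips are needed if the common edges are kept. In the second part we prove that two noncrossing trees with $n$ edges are always joined by at most $\frac{18}{11}n$ flips. This improves the bound $\frac{5}{3}n$ of Bjerkevik, Kleist, Ueckerdt and Vogtenhuber.
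\end{abstract}

\section{Introduction}

A noncrossing tree is a spanning tree on the vertices of a convex polygon whose edges do not cross. A \emph{flip} exchanges one edge for another in such a way that the result is again a noncrossing tree. Avis and Fukuda \cite{AF} proved that any two noncrossing trees are joined by a sequence of flips, and two questions about the shortest sequences have received much attention.

The first one concerns the edges common to the two trees, which are called \emph{happy}. For triangulations of a convex polygon, a shortest flip sequence never touches a common edge \cite{STT}. The \emph{happy edge conjecture}, stated by Aichholzer et al.\ in \cite{ABB}, asserts that two noncrossing trees are always joined by at least one shortest flip sequence that removes no happy edge. Aichholzer, Dorfer and Vogtenhuber \cite{ADV} proved this property for the variant in which the two edges of a flip may not cross, and disproved it for the variant in which they must share a vertex. For ordinary flips, the stronger parking edge conjecture was disproved in \cite{ADKRS}. To our knowledge, the happy edge conjecture itself has remained open.

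The second question is the value of the largest flip distance $D_n$ between two noncrossing trees with $n$ edges. For a long time the bounds were $\frac32 n-O(1)$ and $2n$ (see \cite{HHMMN} and \cite{AF}). The constant $2$ was first lowered in \cite{BMPW}. The best bounds known to us are
\[
\frac{11}{7}\,n-o(n)\leqslant D_n\leqslant \frac53\, n .
\]
The upper bound is due to Bjerkevik, Kleist, Ueckerdt and Vogtenhuber \cite{BKUV}, and the lower bound to the same authors together with Dorfer \cite{BDKUV}.

In this article we approach the second question through a description of noncrossing trees that also appears in the study of the Tamari lattice. Each edge of a tree is labelled by a side of the polygon, and the edges are ordered by nesting. This construction goes back to \cite{CHNT}. Rognerud \cite{Rog} showed that it identifies the noncrossing trees with a family of interval-posets in the sense of Ch\^atel and Pons \cite{CP}, which he called \emph{exceptional} and described by a forbidden configuration. The same labelling is the starting point of \cite{BKUV}. It turns the global condition of being a tree into a condition on pairs of labelled edges.

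In the first part of the article we show that the happy edge conjecture is false (Theorem \ref{theo_happy}). When no edge of the target tree can be inserted, one has to spend a flip on a temporary edge. A happy diagonal cuts the problem into two halves, and each half pays for its own temporary edges. If the diagonal is removed, a single temporary edge can carry a label of the first half and later a label of the second half. Doing this twice saves two flips, and restoring the diagonal costs only one.

In the second part we prove that
\[
D_n\leqslant \frac{18}{11}\,n
\]
(Theorem \ref{theo_diam}). As in \cite{BKUV}, the point is to find a large acyclic set of vertices in a directed graph of conflicts. The constant $\frac53$ comes from a partition of this graph into three acyclic sets. We refine one of the two interval-posets into a binary tree, and we show that every choice of signs on this binary tree gives two acyclic sets. A suitable choice gives a set containing $\frac4{11}$ of the vertices, instead of $\frac13$. We do not determine the asymptotic value of $D_n/n$, for which the range $[\frac{11}{7},\frac{18}{11}]$ remains.

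\section{Noncrossing trees, exceptional interval-posets and conventions}\label{sec_conv}

In this section we recall the correspondence of \cite[Section 3.1]{Rog}, in a form adapted to flips. We include the short proofs.

We number the vertices of a convex $(n+1)$-gon by $0,1,\dots,n$. The side $\{0,n\}$ is the \emph{base}. For $1\leqslant i\leqslant n$, the side $\{i-1,i\}$ is the \emph{gap} $i$. An \emph{edge} is a side or a diagonal. We identify the edge $\{a,b\}$, where $a<b$, with the interval $[a+1,b]$ of the gaps that it separates from the base. Two edges cross if and only if their intervals meet and neither contains the other.

A \emph{noncrossing tree} is a set of $n$ pairwise noncrossing edges without a cycle. Two noncrossing trees are related by a \emph{flip} if they have $n-1$ edges in common. The removed edge and the added edge are allowed to cross. We write $d(T,T')$ for the least number of flips leading from $T$ to $T'$.

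\begin{definition}
A \emph{labelled interval} is a pair $(i,I)$, where $I\subseteq[1,n]$ is an interval and $i\in I$. Two labelled intervals $(i,I)$ and $(j,J)$ with $i\neq j$ are \emph{compatible} if
\[
I\cap J=\emptyset,\qquad\text{or}\qquad I\subseteq J\setminus\{j\},\qquad\text{or}\qquad J\subseteq I\setminus\{i\}.
\]
\end{definition}

\begin{proposition}\label{prop_bij}
Forgetting the labels is a bijection from the families $(1,I_1),\dots,(n,I_n)$ of pairwise compatible labelled intervals to the noncrossing trees of the $(n+1)$-gon.
\end{proposition}

\begin{proof}
Let $E$ be a set of pairwise noncrossing edges. We say that $I\in E$ \emph{owns} the gap $i$ if $I$ is the smallest member of $E$ containing $i$.

If $I$ owns no gap, then it is partitioned by the maximal members of $E$ that it properly contains, and these form a cycle with $I$. Conversely, a cycle of $E$ bounds a convex polygon. The edge joining its smallest and its largest vertex is the union of its other edges, so it owns no gap. Thus $E$ has no cycle if and only if each of its members owns a gap.

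A gap has at most one owner. So, when $|E|=n$, the set $E$ is a tree if and only if ownership is a bijection between gaps and edges. Finally, pairwise compatibility says exactly that the $I_i$ are distinct and noncrossing, and that $I_i$ owns $i$.
\end{proof}

From now on we write $T=(I_1,\dots,I_n)$, and we call $i$ the \emph{label} of the edge $I_i$. The exceptional interval-poset of $T$ is given by $j\lhd i\Leftrightarrow j\in I_i$, so the $I_i$ are its principal order ideals.

Following \cite{BKUV}, a labelled interval $(i,I)$ is \emph{short} if $I=\{i\}$, it is \emph{wide} if $i$ is not an end of $I$, and it is \emph{near} otherwise. The wide intervals correspond to the configurations $x\lhd i$, $z\lhd i$ with $x<i<z$, which are the ones forbidden in the modern interval-posets of \cite{Rog}.

\begin{lemma}\label{lem_basic}
Let $T=(I_1,\dots,I_n)$ be a noncrossing tree.
\begin{enumerate}
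\item Replacing $(i,I_i)$ by a different labelled interval $(i,I)$ that is compatible with all $(j,I_j)$, $j\neq i$, is a flip.
\item The short interval $(i,\{i\})$ is compatible with every $(j,J)$ such that $j\neq i$.
\item The tree $T$ has at least as many short intervals as wide intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from Proposition \ref{prop_bij}, and the second from the definition. For the third, the Hasse diagram of $\lhd$ is a forest whose leaves are the labels of the short intervals. The label of a wide interval has a child on each side. A forest has at least as many leaves as vertices with two or more children.
\end{proof}

\section{Happy edges}

A flip sequence from $T$ to $T'$ \emph{keeps the happy edges} if all its trees contain $T\cap T'$. The goal of this section is the following result.

\begin{theorem}\label{theo_happy}
For every $k\geqslant1$ there are two noncrossing trees of the $(38k+2)$-gon that are joined by $21k$ flips, and such that every flip sequence between them that keeps the happy edges has at least $22k$ flips. In particular, the happy edge conjecture is false.
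\end{theorem}

\subsection{Two trees in the 40-gon}

A \emph{block} is a sequence of ten consecutive vertices of a polygon, with local names $0,\dots,9$. We write $ab$ for the edge between the vertices $a$ and $b$ of a block, and we set
\begin{gather*}
\Com=\{01,23,45,67,89\},\\
\Red=\{02,27,28,47\},\qquad \Blue=\{13,14,59,69\}.
\end{gather*}
Both $\Com\cup\Red$ and $\Com\cup\Blue$ are noncrossing trees on the block (see Figure \ref{fig_block}). The only crossings among these thirteen edges are the following:
\begin{equation}\label{eq_cross}
13\text{ and }14\text{ cross }02,\,27,\,28;\qquad 59\text{ and }69\text{ cross }27,\,28,\,47.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {0,...,9}{\node (v\i) at (\i,0) {\i};}
\foreach \a/\b in {0/1,2/3,4/5,6/7,8/9}{\draw[very thick] (v\a)--(v\b);}
\foreach \a/\b in {0/2,2/7,2/8,4/7}{\draw[red,thick] (v\a.south) to[out=-50,in=-130] (v\b.south);}
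\foreach \a/\b in {1/3,1/4,5/9,6/9}{\draw[blue,thick] (v\a.north) to[out=50,in=130] (v\b.north);}
\end{tikzpicture}
\caption{A block. The red edges are drawn below the line and the blue edges above it. In the polygon they all lie on the same side.}\label{fig_block}
\end{figure}

Consider the $21$-gon with vertices $0,\dots,20$ and base $e=\{0,20\}$. Its \emph{first block} is $1,\dots,10$ and its \emph{second block} is $10,\dots,19$. We define two sets of $19$ edges.
\begin{itemize}
\item $F$ consists of $\Com\cup\Red$ in both blocks and of the side $\{19,20\}$.
\item $F'$ consists of $\Com\cup\Blue$ in both blocks and of the side $\{0,1\}$.
\end{itemize}
Then $F\cup\{e\}$ and $F'\cup\{e\}$ are noncrossing trees.

Now take two copies of the $21$-gon, with vertices $x_0,\dots,x_{20}$ and $y_0,\dots,y_{20}$, and glue them along $e$ so that $x_0=y_0$ and $x_{20}=y_{20}$. The result is a $40$-gon in which $e$ is a diagonal. An exponent $x$ or $y$ indicates in which copy an edge is drawn. Our two trees are
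\[
T=\{e\}\cup F^x\cup F'^{\,y},\qquad T'=\{e\}\cup F'^{\,x}\cup F^y .
\]
Their happy edges are $e$ and the four copies of $\Com$.

\subsection{A sequence that removes a happy edge}

\begin{proposition}\label{prop_21}
There is a sequence of $21$ flips from $T$ to $T'$ that removes no edge of the copies of $\Com$.
\end{proposition}

\begin{proof}
We first describe a \emph{round} of eight flips. It takes place in the two copies of one block, and it starts from a tree with the following properties.
\begin{itemize}
\item The $x$-copy of the block carries $\Com\cup\{02,27,47\}$, and the $y$-copy carries $\Com\cup\Blue$.
\item The other edges are $x_0x_1$, $y_0y_1$, $x_{19}x_{20}$, $y_{19}y_{20}$ and a spanning tree of each copy of the other block.
\end{itemize}
These other edges form two trees. One contains both copies of the vertex $0$ of our block, and the other contains both copies of its vertex $9$. Let $c$ be the diagonal joining the two copies of the vertex $4$. The table lists the eight flips and, after each of them, the connected components of the two copies of the block.
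\[
\begin{array}{c|c|c|c|c}
 &\text{remove}&\text{add}&x\text{-copy}&y\text{-copy}\\ \hline
1&27^x&c&0123\mid4567\mid89&\text{connected}\\
2&02^x&13^x&0123\mid4567\mid89&\text{connected}\\
3&47^x&69^x&0123\mid45\mid6789&\text{connected}\\
4&14^y&14^x&012345\mid6789&0123\mid456789\\
5&59^y&59^x&\text{connected}&0123\mid45\mid6789\\
6&13^y&02^y&\text{connected}&0123\mid45\mid6789\\
7&69^y&47^y&\text{connected}&0123\mid4567\mid89\\
8&c&27^y&\text{connected}&01234567\mid89
\end{array}
\]
The diagonal $c$ is present in rows $1$ to $7$, so in every row the whole graph is connected. It has $39$ edges, hence it is a tree. Among the edges of $T\cup T'$, the diagonal $c$ crosses only $e$ and the two copies of the edges $27$ and $28$ of our block. These are absent in rows $1$ to $7$. By \eqref{eq_cross}, no other crossing occurs in any row. At the end of the round, the $x$-copy carries $\Com\cup\Blue$ and the $y$-copy carries $\Com\cup\{02,27,47\}$.

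The complete sequence is the following.
\begin{enumerate}
\item Remove $28^x$ from the first block and add $x_0x_1$.
\item Remove $e$ and add $y_{19}y_{20}$.
\item Perform a round in the first block.
\item Remove $28^x$ from the second block and add $28^y$ to the first block.
\item Perform a round in the second block.
\item Remove $y_0y_1$ and add $28^y$ to the second block.
\item Remove $x_{19}x_{20}$ and add $e$.
\end{enumerate}
In each of the five single steps, the added edge crosses no edge of the current tree. It closes a cycle passing through $x_0$ and $x_{20}$, and the removed edge lies on this cycle. So these steps are flips. The required starting position is reached before each round, and the last tree is $T'$. The number of flips is $5+2\cdot8=21$.
\end{proof}

\begin{remark}
Choose $y_0y_1$ as the base of the $40$-gon. The label of $c$ is a gap of the $x$-copy in rows $1$ to $4$, and a gap of the $y$-copy in rows $5$ to $7$. In flip $5$ the added edge takes the label of $c$, and $c$ takes the label of the removed edge. This exchange allows one temporary edge to serve both copies. Note also that several flips of a round exchange two crossing edges, so there is no contradiction with \cite{ADV}.
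\end{remark}

\subsection{Sequences that keep the happy edges}

\begin{lemma}\label{lem_11}
In the $21$-gon, a flip sequence from $F\cup\{e\}$ to $F'\cup\{e\}$ that keeps the happy edges has at least $11$ flips.
\end{lemma}

\begin{proof}
Suppose that such a sequence has at most $10$ flips. We call an edge \emph{foreign} if it is not in $F\cup F'\cup\{e\}$. The nine edges of $F'\setminus F$ all have to be added, so at most one foreign edge appears in the whole sequence.

For a block $G$, let $T_G$ be the first tree of the sequence that contains a blue edge of $G$. It contains exactly one such edge, say $b$. By \eqref{eq_cross}, it contains at most one red edge of $G$, namely the edge $r$ of the following table. The last column gives the component $D$ of $\Com\cup\{b,r\}$ that contains neither $0$ nor $9$.
\[
\begin{array}{c|c|c}
b&r&D\\ \hline
13&47&\{4,5,6,7\}\\
69&02&\{4,5\}\\
14&47&\{2,3\}\\
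59&02&\{6,7\}
\end{array}
\]
Since $T_G$ is connected, one of its edges leaves $D$, and this edge is foreign. This holds for both blocks. Hence there is exactly one foreign edge $f$, it belongs to both trees $T_G$, and it has one end among the vertices $2,\dots,7$ of each block.

In the last two rows of the table, the set $D$ lies strictly between the ends of $b$. As $f$ goes to the other block, it would cross $b$. So these rows do not occur, and in each block the end of $f$ is among $4,\dots,7$. It follows that $f$ crosses the edge $28$ of both blocks.

Let $G$ be the block for which $T_G$ comes first, and let $G'$ be the other block. The tree $T_G$ contains at most two red or blue edges of $G$. It contains no blue edge of $G'$, and at most three red edges of $G'$ because of $f$. Its other edges are among $e$, $f$, $\{0,1\}$, $\{19,20\}$ and the ten edges of the two copies of $\Com$. So it has at most $2+3+4+10=19$ edges, whereas a spanning tree has $20$. This is a contradiction.
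\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_happy}]
Take $k$ copies of the $40$-gon. Glue each one to the next along a side that belongs to a copy of $\Com$, using each side at most once. We obtain a $(38k+2)$-gon. The union of the copies of $T$ is a noncrossing tree, and so is the union of the copies of $T'$. The sequence of Proposition \ref{prop_21} keeps the glued sides, so we can perform it in each copy in turn. This takes $21k$ flips.

Now consider a sequence that keeps the happy edges. The glued sides and the copies of $e$ are present throughout, and they cut the polygon into $2k$ polygons with $21$ vertices. A noncrossing tree containing these diagonals induces a spanning tree on each piece. Therefore each flip takes place inside one piece. In each piece we see a sequence as in Lemma \ref{lem_11}, or the reverse of such a sequence. So there are at least $22k$ flips.
\end{proof}

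\section{The diameter of the flip graph}

In this section we fix two noncrossing trees $T=(I_1,\dots,I_n)$ and $T'=(J_1,\dots,J_n)$, and we prove the following bound.

\begin{theorem}\label{theo_diam}
We have $d(T,T')\leqslant\frac{18}{11}n$.
\end{theorem}

\subsection{The conflict graph}

The definition and the proposition of this subsection are due to \cite{BKUV}. We give them in our notation.

\begin{definition}
Let $N$ be the set of labels $i$ such that $I_i\neq J_i$ and both $(i,I_i)$ and $(i,J_i)$ are near. The \emph{conflict graph} has vertex set $N$. For $i\neq j$, it has an arrow $i\to j$ when $(i,I_i)$ and $(j,J_j)$ are not compatible. A subset of $N$ is \emph{acyclic} if it contains no directed cycle.
\end{definition}

\begin{proposition}\label{prop_conflict}
If $S\subseteq N$ is acyclic, then
\[
d(T,T')\leqslant\tfrac32\big(n-|N|\big)+2|N|-|S| .
\]
\end{proposition}

\begin{proof}
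We proceed in three stages. First, for each $i\notin S$ with $I_i\neq J_i$, we replace $I_i$ by $\{i\}$. Next, for each $i\in S$, we replace $I_i$ by $J_i$, in an order such that $i$ comes before $j$ whenever $i\to j$. Finally, we replace the remaining intervals $\{i\}$ by $J_i$. By Lemma \ref{lem_basic}, each replacement is a flip or does nothing.

A label of $S$ costs one flip, and a label of $N\setminus S$ costs two. Let $s_i$ and $w_i$ be the numbers of short and of wide intervals among $(i,I_i)$ and $(i,J_i)$. A label $i\notin N$ costs nothing if $I_i=J_i$. Otherwise it costs one flip if $s_i=1$, and two flips if $s_i=0$, in which case $w_i\geqslant1$. In all cases it costs at most $\frac32+\frac12(w_i-s_i)$. Since $w_i=s_i=0$ on $N$, the last point of Lemma \ref{lem_basic} gives $\sum_{i\notin N}(w_i-s_i)\leqslant0$.
\end{proof}

\subsection{Acyclic sets from signs}

For $i\in N$, the label $i$ is an end of both $I_i$ and $J_i$. We denote by $b_i$ the other end of $J_i$, and by $K_i$ the interval $I_i\setminus\{i\}$. We split $N$ into
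\[
N_0=\{i\in N\ ;\ b_i\in I_i\}\qquad\text{and}\qquad N_1=\{i\in N\ ;\ b_i\notin I_i\}.
\]
Thus $i\in N_0$ if and only if $J_i\subseteq I_i$.

Any two of the intervals $I_1,\dots,I_n$ and $K_i$, for $i\in N$, are nested or disjoint. So we can fix a binary tree $\mathcal B$ with the following properties. Its nodes are intervals, and all the $I_i$ and $K_i$ are among them. Its root is $[1,n]$ and its leaves are the singletons. Each inner node $t$ is the disjoint union of its left child $t^\ell$ and its right child $t^r$.

For $k\in N_1$, let $t(k)$ be the smallest node containing $k$ and $b_k$. For a node $K$, we set
\[
\Out(K)=\{k\in N_1\ ;\ k\in K\text{ and }b_k\notin K\}.
\]

\begin{definition}
A \emph{sign function} is a map $\varepsilon$ from the inner nodes of $\mathcal B$ to $\{+1,-1\}$. The \emph{value} of $k\in N_1$ is
\[
\val(k)=\begin{cases}\varepsilon(t(k))&\text{if }k<b_k,\\ -\varepsilon(t(k))&\text{if }k>b_k.\end{cases}
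\]
A node $K$ is \emph{coherent} for $\varepsilon$ if all the elements of $\Out(K)$ have the same value.
\end{definition}

For a constant sign function, the values only record on which side of $k$ the interval $J_k$ lies. Changing the sign at one node exchanges the two values locally, much as a Kempe change does in a graph coloring. For $\eta=\pm1$, we set
\[
S_\eta=\{k\in N_1\ ;\ \val(k)=\eta\}\ \cup\ \{j\in N_0\ ;\ \val(k)\neq\eta\text{ for all }k\in\Out(K_j)\}.
\]

\begin{lemma}\label{lem_acyclic}
The set $N_0$ is acyclic. For every sign function, the sets $S_{+1}$ and $S_{-1}$ are acyclic.
\end{lemma}

\begin{proof}
Let $Z$ be a directed cycle of the conflict graph. Let $t$ be the smallest node of $\mathcal B$ that contains $I_i$ for all $i\in Z$.

Assume first that $t=I_j$ for some $j\in Z$. Then $I_i\subseteq K_j$ for all the other vertices $i$ of $Z$. Let $i\to j$ and $j\to k$ be the arrows of $Z$ at $j$. The first arrow shows that $J_j$ meets $I_i$, so $J_j$ and $I_j$ lie on the same side of $j$. It also shows that $I_i\not\subseteq J_j\setminus\{j\}$, so $J_j$ does not contain $I_j$. Hence $j\in N_0$. The second arrow shows that $J_k\not\subseteq K_j$. As $k\in I_k\subseteq K_j$, we get $b_k\notin K_j$. So $k\in N_1$ and $k\in\Out(K_j)$. In particular, $Z$ is not contained in $N_0$, and $j$ and $k$ cannot lie in the same set $S_\eta$.

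Assume now that $t\neq I_j$ for all $j\in Z$. Then each $I_i$ with $i\in Z$ is contained in one of the two children of $t$, and both children occur. So $Z$ has an arrow $i\to j$ with $I_i\subseteq t^\ell$ and $I_j\subseteq t^r$. The interval $J_j$ meets $I_i$ and does not contain it, and $j\notin I_i$. This forces $b_j\in I_i$. Hence $j\in N_1$, $t(j)=t$ and $\val(j)=-\varepsilon(t)$. In the same way, an arrow of $Z$ going from $t^r$ to $t^\ell$ gives a vertex $j'\in N_1$ of $Z$ with $\val(j')=\varepsilon(t)$. Again $Z$ is contained in none of the three sets.
\end{proof}

Each element of $N_1$ lies in one of the two sets $S_\eta$. So does each $j\in N_0$ for which $K_j$ is coherent. It remains to make many nodes coherent at the same time.

\subsection{Four sign functions}

\begin{proposition}\label{prop_four}
There are four sign functions such that every node of $\mathcal B$ is coherent for at least one of them.
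\end{proposition}

We begin by arranging in a word the ancestors that matter for a given node. The letters of our words are the inner nodes of $\mathcal B$ and two extra symbols $\ast$ and $\ast'$.

\begin{lemma}\label{lem_words}
One can attach to each node $K$ a word $\sigma(K)$ with distinct letters in such a way that the following holds.
\begin{enumerate}
\item The word of the root is $\ast\,\ast'$.
\item If $t$ is an inner node and $\sigma(t)=w_1\cdots w_m$, then there is an index $p$ such that
\[
\sigma(t^\ell)=w_1\cdots w_p\,t\qquad\text{and}\qquad\sigma(t^r)=t\,w_p\cdots w_m .
\]
\item For $k\in\Out(K)$, the node $t(k)$ is a letter of $\sigma(K)$. Its position in $\sigma(K)$ is a weakly increasing function of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the words starting from the root, for which $\Out$ is empty. Assume that $\sigma(t)$ satisfies the third condition. If $\Out(t)\cap t^\ell$ is empty, let $p=1$. Otherwise, let $w_p=t(k)$ for the largest element $k$ of this set. Then $t(k)$ is among $w_1,\dots,w_p$ for $k\in\Out(t)\cap t^\ell$, and among $w_p,\dots,w_m$ for $k\in\Out(t)\cap t^r$.

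The set $\Out(t^\ell)$ consists of $\Out(t)\cap t^\ell$ and of the elements $k\in N_1\cap t^\ell$ with $b_k\in t^r$. For such an element $k$ we have $t(k)=t$. So we only have to check that $k$ is larger than every $k'\in\Out(t)\cap t^\ell$. If it is not, then $k<k'<b_k$. Thus one end of $J_{k'}$ lies strictly inside $J_k$, and the other end lies outside $t$. The edges $J_k$ and $J_{k'}$ of $T'$ would then cross. The argument for $t^r$ is symmetric.
\end{proof}

A \emph{wall} of $K$ is a pair of consecutive letters of $\sigma(K)$. Each wall of an inner node $t$ is inherited by exactly one child of $t$. Each child also has one \emph{new} wall, namely $w_p\,t$ for $t^\ell$ and $t\,w_p$ for $t^r$.

Let $\varepsilon$ be a sign function. We give a sign to each letter of $\sigma(K)$. The symbols $\ast$ and $\ast'$ have sign $+1$. A letter $t$ has sign $\varepsilon(t)$ if $K\subseteq t^\ell$, and sign $-\varepsilon(t)$ if $K\subseteq t^r$. A letter keeps its sign in the words of the descendants of $K$. For $k\in\Out(K)$, the sign of the letter $t(k)$ is $\val(k)$. We say that a wall is \emph{good} if its two letters have the same sign. We obtain the following two facts.
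\begin{itemize}
\item[(a)] A node whose walls are all good is coherent.
\item[(b)] At each inner node $t$, exactly one of the new walls of the two children is good, and changing $\varepsilon(t)$ changes which one. So, by choosing the signs from the root to the leaves, we can prescribe at each inner node which of these two walls is good.
\end{itemize}

Next, we distinguish one wall in each node. For the root, it is the wall $\ast\,\ast'$. The child of $t$ that inherits the distinguished wall of $t$ is the \emph{main} child, and this wall remains distinguished in it. The other child $L$ is the \emph{side} child, and its distinguished wall is its new wall. We give the \emph{name} $L$ to the new wall of the main child.

In this way, every wall of $K$ other than the distinguished one has a name. Let $A(K)$ and $B(K)$ be the words formed by the names of the walls on the left and on the right of the distinguished wall. Their letters are distinct nodes lying outside the subtree of $K$. Suppose that $K$ has side child $L$ and main child $M$. If $L$ is the left child, there is a factorization $A(K)=A_1A_2$ such that
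\begin{equation}\label{eq_rule}
A(L)=A_1,\qquad B(L)=\emptyset,\qquad A(M)=L\,A_2,\qquad B(M)=B(K).
\end{equation}
If $L$ is the right child, the mirror image of this rule holds.

\begin{lemma}\label{lem_color}
There is a coloring $\chi$ of the nodes of $\mathcal B$ with four colors such that, for every node $K$,
\begin{enumerate}
\item the main child of $K$, if there is one, has the color $\chi(K)$;
\item no letter of $A(K)$ or $B(K)$ has the color $\chi(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{request} for a word $A$ is a quadruple $(U,V,\gamma,\delta)$, where $A=UV$ and $\gamma,\delta$ are two different colors. The words $U$ and $V$ may be empty. A coloring of the letters of $A$ \emph{meets} the request if
\begin{itemize}
\item all the letters of $V$ have color $\delta$,
\item all the letters of $U$ have color $\gamma$ or $\delta$,
\item the last letter of $U$, if there is one, has color $\gamma$.
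\end{itemize}
For the words $B(K)$ we use the same notion, reading from right to left.

We prove the following statement by induction, from the leaves to the root. \emph{Let $K$ be a node and $\alpha$ a color. Suppose we are given a request for $A(K)$ and a request for $B(K)$, neither of which uses $\alpha$. Then we can color the subtree of $K$ and the letters of $A(K)$ and $B(K)$ so that $\chi(K)=\alpha$, both requests are met, and the two conditions of the lemma hold at every node of the subtree.} The lemma is the case of the root.

The second condition at $K$ itself follows from the requests. In particular the statement is clear for a leaf. For an inner node $K$, we may assume by symmetry that we are in the situation \eqref{eq_rule}. Let $(U,V,\gamma,\delta)$ be the request for $A(K)=A_1A_2$, and let $\beta$ be the color different from $\alpha,\gamma,\delta$.

We apply the induction hypothesis to $M$ with the color $\alpha$, and we pass on the request for $B(K)=B(M)$ unchanged. We also apply it to $L$, for which $B(L)$ is empty. The only node colored in both applications is $L$, which is a letter of $A(M)$. We have to choose the requests for $A(M)$ and $A(L)$ so that $L$ receives the same color twice. There are three cases.

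\emph{Case 1: $A_1=UV_1$ and $V=V_1A_2$, with $V_1$ not empty.} For $A(M)$ we use the request $(L,A_2,\beta,\delta)$, so that $L$ receives the color $\beta$. We apply the hypothesis to $L$ with the color $\beta$ and the request $(U,V_1,\gamma,\delta)$.

\emph{Case 2: $A_1=U$ and $A_2=V$.} For $A(M)$ we use the request $(\emptyset,LV,\gamma,\delta)$, so that $L$ receives the color $\delta$. We apply the hypothesis to $L$ with the color $\delta$ and the request $(\emptyset,U,\alpha,\gamma)$. All the letters of $U$ receive the color $\gamma$.

\emph{Case 3: $U=A_1U_2$ and $A_2=U_2V$, with $U_2$ not empty.} For $A(M)$ we use the request $(LU_2,V,\gamma,\delta)$. Then $L$ receives one of the colors $\gamma$ and $\delta$. Call it $\mu$, and call the other one $\mu'$. We apply the hypothesis to $L$ with the color $\mu$ and the request $(\emptyset,A_1,\alpha,\mu')$.

In each case the resulting coloring of $A(K)$ meets the request $(U,V,\gamma,\delta)$. Setting $\chi(K)=\alpha$ completes the induction.
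\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_four}]
Let $\chi$ be the coloring of Lemma \ref{lem_color}, and let $\alpha$ be a color. Using (b), we define a sign function $\varepsilon_\alpha$ as follows. At an inner node with side child $L$, we make the new wall of $L$ good if $\chi(L)=\alpha$. Otherwise we make the wall named $L$ good.

Let $K$ be a node of color $\alpha$. Its distinguished wall is either $\ast\,\ast'$, which is good, or the new wall of a side child $L$ from which $K$ is reached through main children only. In the second case $\chi(L)=\alpha$, so this wall is good too. Every other wall of $K$ is named by a node whose color is not $\alpha$, so it is good. By (a), the node $K$ is coherent for $\varepsilon_\alpha$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop_411}
The conflict graph has an acyclic set with at least $\frac4{11}|N|$ elements.
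\end{proposition}

\begin{proof}
Let $a$ be the largest size of an acyclic set. By Proposition \ref{prop_four}, there is a sign function for which $K_j$ is coherent for at least a quarter of the elements $j$ of $N_0$. For this sign function, Lemma \ref{lem_acyclic} gives
\[
2a\geqslant|S_{+1}|+|S_{-1}|\geqslant|N_1|+\tfrac14|N_0|=|N|-\tfrac34|N_0| .
\]
The same lemma gives $|N_0|\leqslant a$. Hence $\frac{11}{4}a\geqslant|N|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_diam}]
By Propositions \ref{prop_conflict} and \ref{prop_411}, we have
\[
d(T,T')\leqslant\tfrac32\big(n-|N|\big)+\tfrac{18}{11}|N|\leqslant\tfrac{18}{11}n. \qedhere
\]
\end{proof}

\begin{thebibliography}{HHM+99}

\bibitem[ABB+24]{ABB}
O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, J.~Tkadlec and Y.~Uno.
Reconfiguration of non-crossing spanning trees.
\emph{J. Comput. Geom.}, 15, 2024.

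\bibitem[ADK+26]{ADKRS}
O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck and F.~Stock.
Structural properties of shortest flip sequences between plane spanning trees.
Preprint, 2026.

\bibitem[ADV25]{ADV}
O.~Aichholzer, J.~Dorfer and B.~Vogtenhuber.
Constrained flips in plane spanning trees.
In \emph{Graph Drawing and Network Visualization (GD 2025)}, 2025.

\bibitem[AF96]{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.}, 65:21--46, 1996.

\bibitem[BDK+26]{BDKUV}
H.~B. Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber.
Flip distance of non-crossing spanning trees: NP-hardness and improved bounds.
Preprint, 2026.

\bibitem[BKUV25]{BKUV}
H.~B. Bjerkevik, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber.
Flipping non-crossing spanning trees.
In \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA 2025)}, 2025.

\bibitem[BMPW24]{BMPW}
N.~Bousquet, L.~de Meyer, T.~Pierron and A.~Wesolek.
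Reconfiguration of plane trees in convex geometric graphs.
In \emph{Symposium on Computational Geometry (SoCG 2024)}, 2024.

\bibitem[CHNT08]{CHNT}
F.~Chapoton, F.~Hivert, J.-C. Novelli and J.-Y. Thibon.
An operational calculus for the Mould operad.
\emph{Int. Math. Res. Not.}, 2008.

\bibitem[CP15]{CP}
G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem[HHM+99]{HHMMN}
M.~C. Hernando, F.~Hurtado, A.~M\'arquez, M.~Mora and M.~Noy.
Geometric tree graphs of points in convex position.
\emph{Discrete Appl. Math.}, 93:51--66, 1999.

\bibitem[Rog18]{Rog}
B.~Rognerud.
Exceptional and modern intervals of the Tamari lattice.
arXiv preprint, January 2018.

\bibitem[STT88]{STT}
D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
\emph{J. Amer. Math. Soc.}, 1:647--681, 1988.

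\end{thebibliography}
\end{document}
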